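\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\allowdisplaybreaks
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cW{{\cal W}}
\def\cD{{\cal D}}
\def\cT{{\cal T}}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\ev#1{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Spectrum, propagator and vacuum fluctuations\\ on fuzzy de~Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the spectral problem for the Laplacian and construct the free quantum scalar field on four-dimensional fuzzy de~Sitter space, in all nontrivial unitary irreducible representations of the de~Sitter group. The Laplacian of the frame formalism is hermitian without reordering when the trace includes a volume factor. We classify its self-adjoint extensions and find their spectra. All of them contain negative values of $M^2$, so the spectrum reported earlier is incomplete. We then calculate the two-point function in semi-classical states exactly, summing over all internal modes. It is smooth, also at coincident points, and tends to the Bunch-Davies function in the commutative limit. Finally, we prove that noncommutativity bounds the vacuum fluctuations. For $m^2\geq2$ in Hubble units, every rotationally invariant localization state gives $(\delta\Phi)^2\leq\ev{|\vec\Pi|}/8\pi$. The constant is optimal, and it gives the asymptotics of the maximal fluctuation for every $m^2>0$.
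\end{abstract}

\section{Introduction}

One of the oldest reasons for replacing spacetime coordinates by operators is the hope that quantum fields will become less singular. A field on a manifold has no value at a point: its vacuum fluctuations grow without bound as the averaging region shrinks. On a noncommutative space the role of averaging regions is played by states on the algebra of coordinates, \cite{DFR}, and these cannot be localized arbitrarily well. To see whether this really limits the fluctuations one needs the Laplacian, an action and the propagator, and one needs to control the propagator in a large class of states. For cosmology this should be done in four dimensions and on a curved background.

Fuzzy de~Sitter space \cite{BM,BLN} is such a background. It is constructed in the noncommutative frame formalism \cite{book}, where the frame derivations are commutators with antihermitian momenta, $e_af=[\Pi_a,f]$. In units in which the Hubble constant $\sqrt{\zeta\Lambda}$ equals 1, the momenta obey
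\begin{equation}
[\Pi_0,\Pi_i]=\Pi_i,\qquad [\Pi_i,\Pi_j]=0,\qquad i,j=1,2,3, \label{algebra}
\end{equation}
and the Laplacian of a scalar field is
\begin{equation}
\triangle f=(e_0^2-3e_0-e_ie_i)f . \label{lap}
\end{equation}
Repeated spatial indices are summed with the Euclidean metric.

Operator (\ref{lap}) was derived by Brki\'c, Buri\'c and Latas, \cite{BBL}. Having found it nonhermitian, they studied the symmetrized operator on wave functions,
\begin{equation}
\Delta\Psi=(\Pi_0^2-\Pi_i\Pi_i)\Psi=-M^2\Psi , \label{qm}
\end{equation}
in the principal series with spin $0$ and $\frac12$. They obtained the spectrum $M^2\geq0$ and posed the problem of the scalar field and its propagator. A complete set of solutions to the field equation was later found in \cite{modes}, where it was shown that the modes carry additional, internal labels: a point of $S^2$ and a matrix index. The propagator was discussed there in two dimensions, while the four-dimensional propagator, its commutative limit and the role of the internal modes remained open. On fuzzy anti-de~Sitter spaces the boundary two-point function is known in closed form in two dimensions and as an expansion in three, \cite{AdS}. Related earlier results are the propagator on the $h$-deformed Lobachevsky plane \cite{MS}, and the coherent-state map from fuzzy to commutative de~Sitter harmonics \cite{Jurman}.

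Here we obtain three results. The first is the spectrum of (\ref{lap}) and (\ref{qm}) for all representations and all self-adjoint boundary conditions, (\ref{spectrum}); it extends and corrects \cite{BBL}. The second is the exact four-dimensional two-point function (\ref{W})--(\ref{T}), with its commutative limit. The third is the sharp bound (\ref{bound})--(\ref{sharp}) on vacuum fluctuations, for which we know of no counterpart in the works above.

The plan is as follows. Section~2 gives a realization of the momenta which covers all representations. In Section~3 we introduce the integral and reduce both Laplacians to one ordinary differential operator, whose spectrum is found in Section~4. In Section~5 we quantize the field and calculate the propagator, and in Section~6 we estimate the fluctuations. The last section discusses the results and their limitations. Two longer proofs are given in the appendices.

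\section{Review of the representation}

Let $\cH$ carry a nontrivial unitary irreducible representation (UIR) of the double cover of $SO_0(1,4)$, with generators $\cM_{\alpha\beta}$. In the conventions of \cite{BBL}, momenta and coordinates are
\begin{equation}
i\Pi_0=\cM_{04},\quad i\Pi_j=\cM_{j4}+\cM_{0j},\qquad
\hat\eta=\ell\,(\cW_0-\cW_4),\quad \hat x^j=\ell\,\cW^j, \label{defs}
\end{equation}
where $\cW^\alpha=\frac18\epsilon^{\alpha\beta\gamma\delta\eta}\cM_{\beta\gamma}\cM_{\delta\eta}$ and $\ell$ is the noncommutativity scale. The nonvanishing frame relations are $[\Pi_0,\hat\eta]=\hat\eta$ and $[\Pi_i,\hat x^j]=\delta_i^j\hat\eta$. They correspond to the frame $e_0=\eta\p_\eta$, $e_i=\eta\p_i$ on the Poincar\'e patch, which we denote by dS. We take the commutative coordinate $\eta$ to be positive, so that the future boundary is $\eta\to0$. The volume element is $\eta^{-4}d\eta\,d^3x$.

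We diagonalize the commuting self-adjoint operators $q_j=-i\Pi_j$. By the Howe-Moore theorem \cite{HM}, matrix elements of a nontrivial UIR of our group vanish at infinity. Thus no nonzero vector is translation invariant, and the joint spectral measure of the $q_j$ gives no weight to $\vec q=0$. Dilations and rotations act transitively on $\R^3\setminus\{0\}$, with stabilizer $U(1)$. Mackey's imprimitivity theorem \cite{Mackey} then says that their representation, together with the spectral measure, is induced from a representation of $U(1)$ on some Hilbert space $V$. We write $\vec q=q\vec n$, $\vec n\in S^2$, and fix rotations $R_n$ which take the third axis to $\vec n$. In this way we obtain
\begin{equation}
\cH=L^2\Big(\R_+\times S^2,\ \frac{dq}{q}\,d\Omega\,;\,V\Big),\qquad
\Pi_0=q\,\p_q,\qquad \Pi_j=iqn_j . \label{rep}
\end{equation}
The generator $\hat h$ of $U(1)$ is the helicity, the projection of angular momentum on $\vec n$. In the principal series of spin $s$ its eigenvalues are $h=-s,\dots,s$, but we shall not need to know which values occur. Up to sign, $\cW_0-\cW_4$ is the scalar product of the angular momentum with $\vec q$. Therefore
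\begin{equation}
|\hat\eta|=\ell\,|\hat h|\,q , \label{time}
\end{equation}
that is, at fixed nonzero helicity $q=|\vec\Pi|$ measures conformal time.

An operator $f$ on $\cH$ will be described by its kernel with respect to the measure in (\ref{rep}). It is convenient to use the variables
\begin{equation}
q=\kappa e^{\xi/2},\quad q'=\kappa e^{-\xi/2},\quad \omega=(\xi,\vec n,\vec n'),\qquad
\frac{dq}{q}d\Omega\,\frac{dq'}{q'}d\Omega'=\frac{d\kappa}{\kappa}\,d\omega,
\end{equation}
with $d\omega=d\xi\,d\Omega\,d\Omega'$. Then $\vec q-\vec q\,'=\kappa\vec D$, where
\begin{equation}
\vec D=e^{\xi/2}\vec n-e^{-\xi/2}\vec n',\qquad
D^2=2(\cosh\xi-c)=4\sinh^2\frac\xi2+|\vec n-\vec n'|^2,\qquad c=\vec n\cdot\vec n' . \label{D}
\end{equation}
The frame derivations act on kernels as
\begin{equation}
e_0=\kappa\,\p_\kappa,\qquad e_j=i\kappa D_j . \label{frame}
\end{equation}

By a state we mean a density matrix $\varrho$ on $\cH$, and we write $\ev{A}=\Tr(\varrho A)$. The angular wave functions of angular momentum $j$ and helicity $h$ are $\sqrt{(2j+1)/4\pi}\;\overline{\cD^j_{j_3h}(R_n)}$, where $\cD^j$ is the Wigner matrix. By Schur's lemma, a rotationally invariant state is a convex combination of states with definite $j$ and definite radial function, averaged over $j_3$. In a basis of $V$ with helicities $h_\mu$, these have the kernels
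\begin{equation}
\varrho_{\mu\mu'}=\frac1{4\pi}\,g_\mu(q)\,\overline{g_{\mu'}(q')}\;\cD^j_{h_\mu h_{\mu'}}(R_n^{-1}R_{n'}),
\qquad \sum_\mu\int\frac{dq}q\,|g_\mu|^2=1 . \label{iso}
\end{equation}

\section{Laplacian, general aspects}

Hermiticity of (\ref{lap}) depends on the scalar product. The trace of $e_0f$ vanishes, whereas on commutative de~Sitter space $\int e_0f=3\int f$. The plain trace therefore does not correspond to the Riemannian integral.

Consider instead the products $\Tr(q^{-a}f^\dagger q^{-b}f')$. From (\ref{frame}) we find $e_j^\dagger=-e_j$ and $e_0^\dagger=a+b-e_0$, so $\triangle$ is symmetric if and only if $a+b=3$. Conjugation $f\to f^\dagger$ preserves the norm if and only if $a=b$. We are led to
\begin{equation}
(f,f')=2\pi^2\Tr\big(q^{-3/2}f^\dagger q^{-3/2}f'\big)
=2\pi^2\int\frac{d\kappa}{\kappa}\,d\omega\ \kappa^{-3}\tr f^\dagger f' , \label{product}
\end{equation}
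where $\tr$ is the trace over $V$. We call the corresponding Hilbert space of fields $\cF$. On it, $\triangle=-e_0^\dagger e_0+e_i^\dagger e_i$. The factor $2\pi^2$ is chosen to give the correct commutative limit, as we shall see in Section~5. Weights of this type are standard for non-unimodular groups \cite{DM} and have been used on $\kappa$-Minkowski space, \cite{Matassa}.

Both Laplacians now reduce to the Bessel operator
\begin{equation}
B=(r\p_r)^2+r^2\qquad\text{on}\quad L^2\Big(\R_+,\frac{dr}r\,;\,\cK\Big). \label{B}
\end{equation}
For wave functions this follows directly from (\ref{rep}):
\begin{equation}
\Delta=B,\qquad r=q,\qquad \cK=L^2(S^2;V). \label{red1}
\end{equation}
For fields we change the variable from $\kappa$ to $r=\kappa D$ at fixed $\omega$, and put
\begin{equation}
g(r,\omega)=\sqrt2\,\pi\,\kappa^{-3/2}f(\kappa,\omega). \label{g}
\end{equation}
This map is unitary. It takes $e_0$ to $r\p_r+\frac32$ and $-e_ie_i$ to $r^2$, so that
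\begin{equation}
\triangle=B-\frac94,\qquad \cK=L^2(d\omega;V\otimes V^*). \label{red2}
\end{equation}
The unsymmetrized Laplacian on wave functions is $\Delta-3\Pi_0=q^{3/2}(\Delta-\frac94)\,q^{-3/2}$, and it is symmetric for the product $(\Psi,q^{-3}\Psi')$. Hence symmetrization amounts to a change of weight and a shift of the squared mass by $\frac94$. That the two orderings have simply related eigenfunctions was noticed in \cite{modes}.

With the product (\ref{product}), the counting of modes in \cite{modes} can be strengthened to a unitary equivalence. Fix a length $\eps$ and define a weighted Weyl symbol,
\begin{equation}
(Sf)(\eta,\vec x,\vec n)=\int d^3k\ e^{i\vec k\cdot\vec x/\eta}\,
\frac{|\vec Q|^{3/2}}{\kappa^{9/2}}\,f\Big(\vec Q+\frac{\vec k}2,\vec Q-\frac{\vec k}2\Big),
\qquad \vec Q=\frac{\eta\,\vec n}{\eps}. \label{S}
\end{equation}
By Plancherel's theorem and $d^3Q\,d^3k=d^3q\,d^3q'=\kappa^5d\kappa\,d\omega$,
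\begin{equation}
\int\frac{d\eta\,d^3x}{\eta^4}\,\frac{d\Omega}{4\pi}\,\tr|Sf|^2
=2\pi^2\int d^3Q\,d^3k\ \kappa^{-9}\tr|f|^2=(f,f).
\end{equation}
Each step in (\ref{S}) is invertible, so $S$ is unitary from $\cF$ onto $L^2({\rm dS})\otimes L^2(S^2;V\otimes V^*)$.

Conjugation of $f$ by $e^{t\Pi_0}$ multiplies both arguments of the kernel by $e^t$. After rescaling $\vec k$, this replaces $\eta$ by $e^t\eta$ in $Sf$. Conjugation by $e^{\vec a\cdot\vec\Pi}$ multiplies the kernel by $e^{i\vec a\cdot\vec k}$, which replaces $\vec x$ by $\vec x+\eta\vec a$. Therefore
\begin{equation}
Se_0S^{-1}=\eta\p_\eta,\qquad Se_iS^{-1}=\eta\p_i,\qquad
S\triangle S^{-1}=\big(\eta^2\p_\eta^2-2\eta\p_\eta-\eta^2\p_i\p_i\big)\otimes1 . \label{equiv}
\end{equation}
The fuzzy Laplacian is thus the commutative one, taken with infinite multiplicity.

\section{Laplacian, spectrum}

A short argument shows that the spectrum of (\ref{qm}) cannot be confined to $M^2\geq0$. For a smooth vector $\Psi\neq0$ of the representation and $\Psi_t=e^{-t\Pi_0}\Psi$, relations (\ref{algebra}) give
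\begin{equation}
(\Psi_t,\Delta\Psi_t)=e^{2t}\,\|q\Psi\|^2-\|\Pi_0\Psi\|^2 . \label{unbounded}
\end{equation}
This tends to $+\infty$ with $t$. Every self-adjoint realization of $\Delta$ is therefore unbounded from above, and eigenfunctions with $M^2\geq0$ cannot give its full spectral resolution.

For $\cK=\mathbb C$, $-B$ is the Schr\"odinger operator with potential $-e^{2u}$, $u=\log r$. Its realizations are well known, see \cite{Titchmarsh,KT} and Appendix~D of \cite{GS}; they have been used on commutative de~Sitter space in \cite{CKM}. We need the version with infinite-dimensional $\cK$, and we need to relate it to the natural domain in the representation. We give the result here and the proof in Appendix~1.

The adjoint of $\Delta$, defined on the smooth vectors, is $B$ on the maximal domain $\{g\in L^2:Bg\in L^2\}$. Functions in this domain behave for $r\to\infty$ as
\begin{equation}
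g(r)=\sqrt{\frac2{\pi r}}\,\Big(b_+e^{i(r-\pi/4)}+b_-e^{-i(r-\pi/4)}+o(1)\Big),\qquad b_\pm\in\cK . \label{asym}
\end{equation}
Both waves are square integrable, so a boundary condition is required. For a bounded operator $U$ on $\cK$, let $B_U$ be the restriction of $B$ defined by
\begin{equation}
b_-=U\,b_+ . \label{bc}
\end{equation}
The deficiency indices are infinite, and \emph{the self-adjoint extensions are exactly the $B_U$ with unitary $U$}. For every bounded $U$,
\begin{equation}
\spec B_U=(-\infty,0]\ \cup\ \big\{\nu^2:\ \re\nu>0,\ e^{i\pi\nu}\in\spec U\big\}. \label{spectrum}
\end{equation}
Outside the spectrum, with $\re\nu>0$, the resolvent has the kernel
\begin{equation}
(B_U-\nu^2)^{-1}(r,r')=\frac{\pi}{2i}\Big(J_\nu(r_<)H^{(1)}_\nu(r_>)
+2J_\nu(r)J_\nu(r')\,U\,(e^{i\pi\nu}-U)^{-1}\Big), \label{resolvent}
\end{equation}
where $r_<$ and $r_>$ are the smaller and the larger of $r,r'$.

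When $U=e^{i\pi\theta}$ is a number, $0<\theta\leq2$, a complete orthonormal set of radial eigenfunctions is
\begin{align}
g_M&=\sqrt{\frac{2M}{\sinh\pi M}}\ \im\Big(\frac{a_M}{|a_M|}\,J_{iM}(r)\Big),
& a_M&=\sin\frac{\pi(\theta+iM)}2,\quad M>0, \label{cont}\\
g_k&=\sqrt{2\nu_k}\ J_{\nu_k}(r), & \nu_k&=\theta+2k,\quad k=0,1,2,\dots \label{disc}
\end{align}
The first family has eigenvalues $-M^2$ and is normalized to $\delta(M-M')$. The second has eigenvalues $\nu_k^2$. For a general unitary $U$, formula (\ref{resolvent}) shows that $B_U$ is the direct integral of these operators over the spectral decomposition of $U$.

To summarize, in every nontrivial UIR the spectrum of a self-adjoint Laplacian (\ref{qm}) consists of the continuum $M^2\geq0$ and of one tower $M^2=-(\theta+2k)^2$ for each $e^{i\pi\theta}\in\spec U$. By (\ref{red2}), the same holds for $-\triangle$ on scalar fields, with all values increased by $\frac94$.

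The continuum alone is the spectrum of $B_0$, whose eigenfunctions are $H^{(1)}_{iM}$; this operator is not self-adjoint. It is related to the functions of \cite{BBL} by formula 6.576.3 of \cite{GR}: for $\re a>0$,
\begin{equation}
\int_0^\infty\! dq\,\sqrt z\,J_{l+\frac12}(qz)\,q^{-i\rho}K_{iM}(aq)\propto
z^{l+1}\,{}_2F_1\Big(\tfrac{2l+3}4-\tfrac{i(\rho+M)}2,\tfrac{2l+3}4-\tfrac{i(\rho-M)}2;l+\tfrac32;-\tfrac{z^2}{a^2}\Big).
\end{equation}
For $a\to\mp i$ the right-hand side becomes the radial function of \cite{BBL}, continued analytically around $z=1$. On the left-hand side $K_{iM}$ becomes a single Hankel function, which does not satisfy (\ref{bc}) for any unitary $U$.

\section{Propagator}

The product (\ref{product}) gives an action for a hermitian field $\Phi$ of mass $m$,
\begin{equation}
{\cal S}=\frac12\Big((e_0\Phi,e_0\Phi)-(e_i\Phi,e_i\Phi)-m^2(\Phi,\Phi)\Big). \label{action}
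\end{equation}
We assume $m^2>0$ and put $\nu^2=\frac94-m^2$, so that $\nu$ is either imaginary or in $[0,\frac32)$.

Hermitian conjugation preserves $\kappa$ and $D$, and so defines a real structure on the space $\cK$ of (\ref{red2}). We expand the function (\ref{g}) in a real orthonormal basis of $\cK$, with real coefficients $g_A(r)$. Up to a boundary term, the action is a sum of independent oscillators in the time $-\log r$,
\begin{equation}
{\cal S}=\frac12\sum_A\int\frac{dr}r\,\Big((r\p_rg_A)^2-(r^2-\nu^2)\,g_A^2\Big).
\end{equation}
We quantize them canonically: $g_A=v\,a_A+\bar v\,a_A^\dagger$ with $[a_A,a_{A'}^\dagger]=\delta_{AA'}$, and
\begin{equation}
v(r)=\frac1{\sqrt\pi}\,K_\nu(-ir),\qquad r\,(\bar v\,\p_rv-v\,\p_r\bar v)=i . \label{v}
\end{equation}
Up to a constant phase, $v\sim e^{ir}/\sqrt{2r}$ for $r\to\infty$. The mode has positive frequency in the far past, which is the Bunch-Davies condition, \cite{BD}. For $r\to0$, $v=O(r^{-\beta})$ for every $\beta>\re\nu$. The action fixes the normalization of all modes, including the internal ones.

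The Green operators of $\triangle+m^2$ are
\begin{equation}
(Gf)(\kappa,\omega)=\int_0^\infty\frac{d\kappa'}{\kappa'}\Big(\frac\kappa{\kappa'}\Big)^{3/2}G(\kappa D,\kappa'D)\,f(\kappa',\omega),
\end{equation}
with the Feynman and the retarded kernels
\begin{equation}
G_F=i\,v(r_<)\,\bar v(r_>),\qquad
G_R=i\,\Theta(r'-r)\big(v(r)\bar v(r')-\bar v(r)v(r')\big).
\end{equation}
Indeed, both kernels solve Bessel's equation for $r\neq r'$ and are continuous at $r=r'$, where by (\ref{v}) $r\p_rG$ jumps by 1.

The observable associated with a state $\varrho$ is the field averaged in that state, $\Phi[\varrho]=\Tr(\varrho\,\Phi)$, as in \cite{DFR}. From (\ref{g}) we get $\Phi[\varrho]=a^\dagger(\hat\varrho)+a(\hat\varrho)$, where
\begin{equation}
\hat\varrho(\omega)=\frac1{\sqrt2\,\pi}\int_0^\infty d\kappa\,\sqrt\kappa\ \bar v(\kappa D)\,\varrho(\kappa,\omega). \label{hat}
\end{equation}
This is a Fock space operator whenever $\hat\varrho\in\cK$, and then
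\begin{equation}
\langle0|\,\Phi[\varrho]\,\Phi[\varrho']\,|0\rangle=\int d\omega\ \tr\hat\varrho^\dagger\hat\varrho' . \label{twopoint}
\end{equation}

To compare (\ref{twopoint}) with the commutative result we need states that represent points. Following \cite{Jurman,modes,AdS}, we generate them from a reference state by the action of the momenta. The sum over internal modes can be done exactly if the reference state is rotationally invariant and Gaussian in $\log q$. Let $\gamma_\sigma(t)=(2\pi\sigma^2)^{-1/2}e^{-t^2/2\sigma^2}$. In (\ref{iso}) we take a single component of helicity $h$, with $j=|h|$ and $g(q)^2=\gamma_\sigma(\log\frac qN)$:
\begin{equation}
\varrho_{N,\sigma}=\frac1{4\pi}\,\gamma_\sigma\Big(\log\frac\kappa N\Big)\,e^{-\xi^2/8\sigma^2}\,\cD^{|h|}_{hh}(R_n^{-1}R_{n'}),
\qquad \big|\cD^{|h|}_{hh}\big|=\Big(\frac{1+c}2\Big)^{|h|}. \label{ref}
\end{equation}
For $h\neq0$ we set $\eps=\ell|h|$, and to the point $X=(\eta,\vec x)$ we assign
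\begin{equation}
\varrho_X=e^{-\vec x\cdot\vec\Pi/\eta}\,\varrho_{\eta/\eps,\sigma}\,e^{\vec x\cdot\vec\Pi/\eta}. \label{coh}
\end{equation}
By (\ref{time}), $\log|\hat\eta|$ has in this state mean $\log\eta$ and variance $\sigma^2$. By the frame relations, the conjugation displaces $\hat x^j$ by $x^j\hat\eta/\eta$.

We insert (\ref{coh}) in (\ref{hat}) and substitute $\kappa=e^t\eta/\eps$, $\vec p=\vec D/\eps$. This gives
\begin{equation}
\hat\varrho_X=\frac{e^{-\xi^2/8\sigma^2}\,\cD^{|h|}_{hh}}{4\sqrt2\,\pi^2\,\eps^{3/2}}\ \overline{u^\sigma_{\vec p}(X)},
\qquad u^\sigma_{\vec p}(X)=\int dt\,\gamma_\sigma(t)\,u_{\vec p}(e^tX), \label{usigma}
\end{equation}
where $u_{\vec p}(X)=\eta^{3/2}v(p\eta)\,e^{i\vec p\cdot\vec x}$ is the ordinary Bunch-Davies mode.

Of the five variables $\omega$, only the three components of $\vec p$ enter $u^\sigma_{\vec p}$, and we integrate over the other two. Under simultaneous rotations of $\vec n$ and $\vec n'$ the direction of $\vec p$ is uniformly distributed, and at fixed $\xi$ we have $|dc|=\eps^2p\,dp$. We can therefore replace $d\Omega\,d\Omega'$ by $2\pi\eps^2\,d^3p/p$. With $w=\eps p/2$ we have $\frac12(1+c)=\cosh^2\frac\xi2-w^2$, and the condition $c\leq1$ becomes $|\sinh\frac\xi2|\leq w$. The measure in (\ref{twopoint}) is thus
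\begin{equation}
\frac{d^3p}{(2\pi)^3}\ \frac1{4w}\int_{|\sinh\frac\xi2|\leq w}d\xi\ e^{-\xi^2/4\sigma^2}\Big(\cosh^2\frac\xi2-w^2\Big)_+^{2|h|},
\end{equation}
where $(\ )_+$ is the positive part. Substituting $\sinh\frac\xi2=wy$, we obtain the two-point function
\begin{equation}
W(X,X')\equiv\langle0|\,\Phi[\varrho_X]\,\Phi[\varrho_{X'}]\,|0\rangle
=\int\frac{d^3p}{(2\pi)^3}\ T\Big(\frac{\eps p}2\Big)\,u^\sigma_{\vec p}(X)\,\overline{u^\sigma_{\vec p}(X')}, \label{W}
\end{equation}
with the form factor
\begin{equation}
T(w)=\int_0^1\frac{dy}{\sqrt{1+w^2y^2}}\ \exp\Big(-\frac{\arsinh^2(wy)}{\sigma^2}\Big)\,
\big(1-w^2(1-y^2)\big)_+^{2|h|}. \label{T}
\end{equation}
These formulas are exact, and they depend on the representation only through $h$.

Let us derive their main properties. The three factors in (\ref{T}) lie in $[0,1]$. They are bounded from below by $1-\frac12w^2y^2$, $1-w^2y^2/\sigma^2$ and $1-2|h|w^2(1-y^2)$, respectively. For $w>1$ the integrand vanishes unless $w^2y^2>w^2-1$. Hence
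\begin{equation}
0\leq1-T(w)\leq w^2\Big(\frac16+\frac1{3\sigma^2}+\frac{4|h|}3\Big),\qquad
0\leq T(w)\leq e^{-\arcosh^2w/\sigma^2}\quad(w>1). \label{Tbounds}
\end{equation}
In particular $T(0)=1$, and $T$ decreases faster than any power.

Every $X$-derivative of $u_{\vec p}(e^tX)$ is bounded, locally uniformly in $X$, by $Ce^{k|t|}p^{-\beta}(1+p)^k$, for some $k$ and some $\beta<\frac32$. We may thus differentiate under the integrals in (\ref{usigma}) and (\ref{W}). It follows that \emph{$W$ is smooth on all of ${\rm dS}\times{\rm dS}$}, including the light cone and the diagonal. As dilations are isometries, $W$ satisfies the commutative Klein-Gordon equation in each argument.

For the commutative limit, take real test functions $F,F'\in C_c^\infty({\rm dS})$. Let $\phi(\vec p)=\int Fu_{\vec p}$, and define $\phi'$ in the same way. These functions are $O(p^{-\beta})$ at the origin and decrease rapidly. Their scalar product in $L^2(d^3p/(2\pi)^3)$ is the Bunch-Davies function $W_{BD}(F,F')$.

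We have $u_{\vec p}(e^tX)=e^{3t/2}u_{e^t\vec p}(X)$. The average over $t$ therefore acts on $\phi$ as the contraction $E=e^{\sigma^2A^2/2}$, where $A=\vec p\cdot\p_{\vec p}+\frac32$ is antihermitian. The vector $A^2\phi$ is square integrable, as it corresponds to another test function, and so $\|(E-1)\phi\|\leq\frac12\sigma^2\|A^2\phi\|$. Now
\begin{equation}
(W-W_{BD})(F,F')=\big((E-1)\phi',TE\phi\big)+\big(\phi',T(E-1)\phi\big)+\big(\phi',(T-1)\phi\big).
\end{equation}
Using (\ref{Tbounds}) we find, for $\sigma\leq1$,
\begin{equation}
\big|(W-W_{BD})(F,F')\big|\leq C\Big(\sigma^2+\frac{\eps^2}{\sigma^2}\Big), \label{limit}
\end{equation}
where $C$ depends on $F$, $F'$, $m$ and $h$. For $\sigma^2\propto\ell$ the error is $O(\ell)$. Although the field has infinitely many internal components, the limit is the two-point function of one canonically normalized commutative field.

\section{Fluctuations}

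Finiteness of $W(X,X)$ is not by itself an effect of noncommutativity, since a smeared commutative field has finite variance too. In the commutative case, however, the variance diverges as the smearing function shrinks to a point. The real question is whether
\begin{equation}
(\delta\Phi)^2=\langle0|\,\Phi[\varrho]^2\,|0\rangle=\|\hat\varrho\|^2
\end{equation}
remains bounded when we vary the state, at a given mean conformal time. Throughout this section we assume $\ev q<\infty$.

We begin with a general estimate. Let $\hat\varrho_\chi$ denote (\ref{hat}) with $\bar v$ replaced by a function $\chi$ such that $|\chi(r)|\leq r^{-\beta}$, $0<\beta<\frac32$, and put $\alpha=\frac32-\beta$. For $\varrho=\sum_i\lambda_i|\psi_i\rangle\langle\psi_i|$, the angular density of $\ev{q^\alpha}$ is
\begin{equation}
P_\alpha(\vec n)=\sum_i\lambda_i\int\frac{dq}q\ q^\alpha\,|\psi_i(q,\vec n)|^2 .
\end{equation}
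Since $\kappa^\alpha=(qq')^{\alpha/2}$, the Cauchy-Schwarz inequality in $i$ and $\kappa$ gives
\begin{equation}
\tr|\hat\varrho_\chi(\omega)|^2\leq\frac1{2\pi^2}\,D^{-2\beta}\,P_\alpha(\vec n)\,P_\alpha(\vec n'). \label{CS}
\end{equation}
By (\ref{D}), $\int d\xi\,D^{-2\beta}$ is integrable over $S^2\times S^2$ for $\beta<\frac32$, and bounded for $\beta<\frac12$. In a rotationally invariant state $P_\alpha$ is constant. Therefore
\begin{equation}
\|\hat\varrho_\chi\|\leq C_\beta\,\ev{q^{3/2-\beta}}\qquad
\text{if $\varrho$ is rotationally invariant, or if $\beta<\tfrac12$.} \label{rough}
\end{equation}
We also have $|v|\leq C(r^{-1/2}+r^{-\beta})$ with $\beta$ close to $\frac32$. The same argument then shows that (\ref{hat}) converges absolutely for almost all $\omega$.

Estimate (\ref{rough}) ignores the oscillations of $v$, which we now take into account. Let $m^2\geq2$, and consider a state (\ref{iso}). Define
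\begin{equation}
Y^{\mu\mu'}_\xi(\kappa)=g_\mu(\kappa e^{\xi/2})\,\overline{g_{\mu'}(\kappa e^{-\xi/2})},\qquad
(\cT Y)(D)=\int_0^\infty d\kappa\,\sqrt{2\kappa D}\ \bar v(\kappa D)\,Y(\kappa).
\end{equation}
We use $|\cD^j_{hh'}|\leq1$, replace $d\Omega\,d\Omega'$ by $8\pi^2D\,dD$, and extend the range of $D$ to $(0,\infty)$. This gives
\begin{equation}
(\delta\Phi)^2\leq\frac1{8\pi^2}\sum_{\mu,\mu'}\int d\xi\ \|\cT Y^{\mu\mu'}_\xi\|_2^2 , \label{step}
\end{equation}
where $\|\ \|_2$ is the norm for the Lebesgue measure on $\R_+$. In Appendix~2 we prove that, for $m^2\geq2$,
\begin{equation}
\|\cT Y\|_2^2+\|\cT\bar Y\|_2^2\leq2\pi\,\|Y\|_2^2 . \label{mellin}
\end{equation}
The terms of (\ref{step}) come in exactly such pairs, because $Y^{\mu'\mu}_{-\xi}$ is the complex conjugate of $Y^{\mu\mu'}_\xi$. Thus
\begin{equation}
(\delta\Phi)^2\leq\frac1{8\pi}\sum_{\mu,\mu'}\int d\xi\,d\kappa\,|Y^{\mu\mu'}_\xi|^2
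=\frac1{8\pi}\Big(\sum_\mu\int\frac{dq}q\,\sqrt q\,|g_\mu|^2\Big)^2 .
\end{equation}
By the triangle inequality, the bound $\|\hat\varrho\|\leq\ev{\sqrt q}/\sqrt{8\pi}$ passes to convex combinations. We have shown that \emph{for $m^2\geq2$, in every nontrivial UIR and every rotationally invariant state,}
\begin{equation}
(\delta\Phi)^2\ \leq\ \frac{\ev{\sqrt q\,}^2}{8\pi}\ \leq\ \frac{\ev q}{8\pi}\,. \label{bound}
\end{equation}
For states of helicity $\pm h\neq0$ the right-hand side is $\ev{|\hat\eta|}/(8\pi\ell|h|)$.

For an arbitrary $m^2>0$ we compare $v$ with the mode $v_c$ of the conformally coupled field, $m^2=2$. They have the same leading asymptotics at infinity, so that $v-v_c=O(r^{-3/2})$ there. Hence $|v-v_c|\leq Cr^{-\beta}$ on the whole half-line if $\max(1,\re\nu)<\beta<\frac32$. By (\ref{rough}), in rotationally invariant states,
\begin{equation}
|\delta\Phi-\delta\Phi_c|\leq C\,\ev{q^\alpha},\qquad 0<\alpha<\min\big(\tfrac12,\tfrac32-\re\nu\big), \label{masses}
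\end{equation}
where $C$ depends only on $m$ and $\alpha$. This is $o(\sqrt N)$ when $\ev q\leq N$.

It remains to see whether the constant in (\ref{bound}) can be lowered. For $m^2=2$ we have $\sqrt{2r}\,\bar v_c=e^{-ir}$ up to a phase, and in the state (\ref{ref}), with $h=0$ now allowed,
\begin{equation}
(\delta\Phi_c)^2=\frac1{8\pi^2}\int d\xi\,e^{-\frac{\xi^2}{4\sigma^2}}\!
\int\limits_{2|\sinh\frac\xi2|}^{2\cosh\frac\xi2}\!\! dD\,\Big(\cosh^2\frac\xi2-\frac{D^2}4\Big)^{2|h|}
\Big|\int d\kappa\,e^{-i\kappa D}\gamma_\sigma\Big(\log\frac\kappa N\Big)\Big|^2 .
\end{equation}
We substitute $\kappa=Ne^{\sigma t}$, $\xi=\sigma\xi'$, $D=D'/(N\sigma)$, and let $N\to\infty$ with $\sigma=N^{-3/4}$. Since $N\sigma^2\to0$ and $N\sigma\to\infty$, the range of $D'$ tends to $(0,\infty)$ and the helicity factor tends to 1. By dominated convergence, the modulus of the $\kappa$-integral divided by $N$ is
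\begin{equation}
\Big|\int dt\,\gamma_1(t)\,e^{\sigma t}\,e^{-iD'(e^{\sigma t}-1)/\sigma}\Big|\ \to\ e^{-D'^2/2}.
\end{equation}
Fatou's lemma gives
\begin{equation}
\liminf_{N\to\infty}\frac{(\delta\Phi_c)^2}N\geq\frac1{8\pi^2}\int d\xi'\,e^{-\xi'^2/4}\int_0^\infty dD'\,e^{-D'^2}=\frac1{8\pi},
\end{equation}
while $\ev q/N=e^{\sigma^2/2}\to1$. Together with (\ref{bound}) and (\ref{masses}), this proves that \emph{for every $m^2>0$}
\begin{equation}
\sup\big\{(\delta\Phi)^2:\ \varrho\ \text{rotationally invariant},\ \ev q\leq N\big\}
=\frac N{8\pi}\,\big(1+o(1)\big),\qquad N\to\infty . \label{sharp}
\end{equation}

Finally, we drop rotational invariance. If $m^2>2$, then $|v|\leq Cr^{-\beta}$ for $\re\nu<\beta<\frac12$. From (\ref{rough}) we obtain, \emph{for all states},
\begin{equation}
\delta\Phi\leq C\,\ev{q^\alpha},\qquad 1<\alpha<\tfrac32-\re\nu . \label{all}
\end{equation}
The condition on the mass cannot be relaxed. For $0<m^2\leq2$ we have $\nu\geq\frac12$ and $v\sim{\rm const}\cdot r^{-\nu}$ at the origin. Take a wave function $g(q)\psi(\vec n)$, with $g\geq0$ fixed, continuous and of compact support, and with $\psi$ supported in a cap of radius $\delta$. For small $\xi$ and $\delta$, (\ref{hat}) gives $\tr|\hat\varrho|^2\geq C\,|\psi(\vec n)|^2|\psi(\vec n')|^2D^{-2\nu}$ with $C>0$. Then $(\delta\Phi)^2\geq C'\int_{|\xi|<\xi_0}d\xi\,(\xi^2+\delta^2)^{-\nu}$, which diverges as $\delta\to0$. For these masses, therefore, the distribution of $q$ alone does not bound the fluctuations in general states.

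\section{Discussion}

The difficulties with the Laplacian on fuzzy de~Sitter space have two separate origins. Its nonhermiticity comes from the use of the unweighted trace, and disappears with the product (\ref{product}); it need not signal nonunitary evolution. Its lack of essential self-adjointness comes from the boundary at $r=\infty$, that is, in the far past. By (\ref{equiv}) this property is shared with the commutative Poincar\'e patch. The towers (\ref{disc}) are needed for completeness, but they do not enter the quantization at fixed $m^2>0$.

Equivalence (\ref{equiv}) holds for the frame derivations themselves. It therefore extends to any linear field equation with constant coefficients in the frame, such as the equations for differential forms. The map $S$ is not a homomorphism of algebras, and in the free theory noncommutativity shows through the set of allowed localizations, the positive operators $\varrho$. Positivity is what gives (\ref{bound}): a rotationally invariant state can be squeezed in time or in space, but the variance of the field stays below $\ev q/8\pi$. The bound is a comoving one, as it depends on $|\hat\eta|/\ell$.

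In the two-point function, noncommutativity appears as the form factor $T$, which suppresses large comoving momenta, and as an average over dilations of width $\sigma$. The two corrections in (\ref{limit}) cannot be made small independently. Since $W$ depends on $\ell$ only through $X/\ell$ and $X'/\ell$, the commutative limit can also be read as the limit of large comoving scales in a fixed representation. The function $W$ is isotropic, but the dilation average breaks its translation invariance at order $\sigma^2$.

Let us state the limitations. The action (\ref{action}) is a choice. We showed that it is unique, up to normalization, among those defined by power weights. A further weight depending on $\omega$ would leave the spectrum and the Green operators unchanged, but it would modify $T$ and the bounds. The explicit form factor refers to the states (\ref{coh}). The optimal constant has been found for rotationally invariant states only; for general states we have (\ref{all}). Finally, we have treated the free field. Interactions involve the operator product, which couples different $\omega$, and our estimates do not decide whether loop corrections are finite. The propagators of Section~5 provide the starting point for that calculation.

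\section*{Appendix 1}

Here we prove the statements of Section~4.

We first identify the domain. Poulsen's theorem \cite{Poulsen} states that a dense, group-invariant subspace of the smooth vectors of a Lie group representation is dense in the space of all smooth vectors, in the topology defined by the enveloping algebra. We apply it to the group generated by the $\Pi_a$. Both $C_c^\infty(\R_+;\cK)$ and the smooth vectors of the de~Sitter group are subspaces of this kind. Hence $\Delta$ has the same closure on the two, and its adjoint is $B$ on the maximal domain. For fields we take as the initial domain the smooth vectors of the unitary representation generated by $e_0-\frac32$ and $e_j$, and the argument is the same.

Let $\re\nu>0$, and let $R_\nu$ be the integral operator with kernel $\frac\pi{2i}J_\nu(r_<)H^{(1)}_\nu(r_>)$. Up to a constant, this kernel is bounded by
\begin{equation}
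(r_</r_>)^{\re\nu}\quad(r_>\leq1),\qquad
r_<^{\re\nu}\,r_>^{-1/2}\quad(r_<\leq1\leq r_>),\qquad
(rr')^{-1/2}\quad(r_<\geq1).
\end{equation}
The first is an integrable convolution kernel in $\log r$, and the other two are Hilbert-Schmidt. Thus $R_\nu$ is bounded. The Wronskian $r(J_\nu\p_rH^{(1)}_\nu-H^{(1)}_\nu\p_rJ_\nu)=2i/\pi$ gives $(B-\nu^2)R_\nu=1$.

The square integrable solutions of $(B-\nu^2)g=0$ are $J_\nu\,z$ with $z\in\cK$. In particular, both deficiency spaces are isomorphic to $\cK$. The maximal domain consists of the functions
\begin{equation}
g=R_\nu f+J_\nu z
=\frac\pi{2i}\Big(H^{(1)}_\nu(r)\int_0^r\frac{dr'}{r'}J_\nu f+J_\nu(r)\int_r^\infty\frac{dr'}{r'}H^{(1)}_\nu f\Big)+J_\nu(r)\,z , \label{domain}
\end{equation}
with arbitrary $f=(B-\nu^2)g\in L^2$ and $z\in\cK$. The derivative of $g$ is obtained by differentiating only the Bessel functions outside the integrals. Their standard asymptotics then gives (\ref{asym}), as well as the corresponding formula for $\p_rg$, with
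\begin{equation}
b_+=\frac12\,e^{-i\pi\nu/2}\,(z-i\pi I),\qquad b_-=\frac12\,e^{i\pi\nu/2}\,z,\qquad
I=\int_0^\infty\frac{dr}r\,J_\nu f . \label{bpm}
\end{equation}
As $z$ and $I$ are arbitrary, $(b_+,b_-)$ takes all values in $\cK\oplus\cK$.

Near $r=0$ both $g$ and $(r\p_r)^2g$ are square integrable in $\log r$, so $g$ and $r\p_rg$ tend to zero. Integration by parts leaves only the contribution from infinity,
\begin{equation}
(Bg,g')-(g,Bg')=\frac4{i\pi}\,\big((b_+,b_+')-(b_-,b_-')\big).
\end{equation}
Self-adjoint restrictions correspond to the subspaces of $\cK\oplus\cK$ which coincide with their orthogonal complement with respect to this form. These are the graphs of unitary operators, which proves the classification.

By (\ref{bpm}), condition (\ref{bc}) reads
\begin{equation}
(e^{i\pi\nu}-U)\,z=-i\pi\,UI . \label{z}
\end{equation}
If $e^{i\pi\nu}\notin\spec U$, we solve for $z$ and obtain (\ref{resolvent}) from (\ref{domain}). Conversely, suppose that $B_U-\nu^2$ is bijective. Then (\ref{z}) has a unique solution for every $I$, so $e^{i\pi\nu}-U$ is injective and its range contains that of $U$. The range then also contains $(e^{i\pi\nu}-U)z+Uz=e^{i\pi\nu}z$ for all $z$, and $e^{i\pi\nu}\notin\spec U$. Finally, the functions $r^{iM}$, cut off smoothly on longer and longer intervals of $\log r$ which recede to $-\infty$, are approximate eigenfunctions of every $B_U$. Hence $(-\infty,0]$ belongs to the spectrum, and (\ref{spectrum}) is proved.

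For $U=e^{i\pi\theta}$ we recover the known expansion, \cite{Titchmarsh,KT}. The solution which satisfies (\ref{bc}) is
\begin{equation}
Z_\nu=\sin\frac{\pi(\theta+\nu)}2\,J_\nu-\sin\frac{\pi(\theta-\nu)}2\,J_{-\nu},
\end{equation}
and the resolvent kernel can be written as
\begin{equation}
\frac{\pi\,J_\nu(r_<)\,Z_\nu(r_>)}{2\sin\pi\nu\,\sin\frac{\pi(\theta-\nu)}2}\,.
\end{equation}
The difference of its values at $\nu=iM$ and $\nu=-iM$ is $\frac{i\pi}M\,g_M(r)g_M(r')$, so Stone's formula gives (\ref{cont}). The eigenfunctions at $\nu=\nu_k$ are normalized by $\int_0^\infty J_\nu^2\,dr/r=1/(2\nu)$, which gives (\ref{disc}). There is no eigenvalue at zero, since no nonzero combination of $J_0$ and $Y_0$ is square integrable at the origin. The set (\ref{cont})--(\ref{disc}) is therefore complete.

\section*{Appendix 2}

Here we prove (\ref{mellin}) for $Y\in L^1\cap L^2(\R_+)$. For almost all $\xi$ the functions $Y^{\mu\mu'}_\xi$ are in this class, because $\ev q<\infty$.

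For $m^2\geq2$ the index $\nu$ is imaginary or lies in $[0,\frac12]$, and so $\cos\pi\nu\geq0$. The kernel of $\cT$ is $k_{\pi/2}(\kappa D)$, where
\begin{equation}
k_\varphi(r)=\sqrt{\frac{2r}\pi}\ K_\nu(e^{i\varphi}r).
\end{equation}
Let first $0<\varphi<\frac\pi2$, and let $\cT_\varphi$ be the operator with kernel $k_\varphi(\kappa D)$. We use the Mellin transform
\begin{equation}
Y^\sharp(\lambda)=\int_0^\infty d\kappa\ \kappa^{-1/2+i\lambda}\,Y(\kappa),\qquad
\|Y\|_2^2=\frac1{2\pi}\int d\lambda\,|Y^\sharp(\lambda)|^2 ,
\end{equation}
for which $(\cT_\varphi Y)^\sharp(\lambda)=k_\varphi^\sharp(\lambda)\,Y^\sharp(-\lambda)$. The transform of $k_\varphi$ converges absolutely. By formula 6.561.16 of \cite{GR},
\begin{equation}
k_\varphi^\sharp(\lambda)=\sqrt{\frac2\pi}\ 2^{i\lambda-1}\,e^{-i\varphi(1+i\lambda)}\,
\Gamma\Big(\frac{1+i\lambda+\nu}2\Big)\,\Gamma\Big(\frac{1+i\lambda-\nu}2\Big).
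\end{equation}
For real or imaginary $\nu$, the reflection formula for the gamma function gives
\begin{equation}
|k_\varphi^\sharp(\lambda)|^2=\frac{\pi\,e^{2\varphi\lambda}}{\cosh\pi\lambda+\cos\pi\nu}\,.
\end{equation}
Complex conjugation of $Y$ reverses the sign of $\lambda$ in $|Y^\sharp|$. Consequently,
\begin{equation}
\|\cT_\varphi Y\|_2^2+\|\cT_\varphi\bar Y\|_2^2
=\int d\lambda\ \frac{\cosh2\varphi\lambda}{\cosh\pi\lambda+\cos\pi\nu}\ |Y^\sharp(\lambda)|^2
\ \leq\ 2\pi\,\|Y\|_2^2 .
\end{equation}
Since $\re\nu\leq\frac12$, the function $k_\varphi(r)$ is bounded uniformly in $r>0$ and $\varphi\in[0,\frac\pi2]$. By dominated convergence, $\cT_\varphi Y\to\cT Y$ pointwise as $\varphi\to\frac\pi2$, and the same holds for $\bar Y$. Fatou's lemma then gives (\ref{mellin}).

\end{document}
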